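\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\title{Capitulation, strongly ambiguous classes and the genus number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R27, 11R34, 11R37}
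\keywords{Capitulation, ambiguous ideals, genus fields, cohomology of units}

\begin{abstract}
We bound the group of strongly ambiguous $S$-classes of an arbitrary finite abelian extension of global fields in terms of the genus number, and show that over number fields every group allowed by the bound occurs. This gives a ramified form of Suzuki's capitulation theorem. It also shows that, over any base field, the ambiguous ideals of an abelian extension become principal in its genus field.
\end{abstract}

\maketitle

\section{Introduction}

Consider an abelian extension $K/F$ of global fields, of degree $n$ and with group $G$, and a nonempty finite set $S$ of primes of $F$ containing the archimedean ones. The $S$-classes of $K$ which contain a $G$-invariant ideal are called \emph{strongly ambiguous}. They form a subgroup $B$ of the $S$-class group $C_{K,S}$, and extension of ideals defines a map $j\colon C_{F,S}\to B$. Gonz\'alez-Avil\'es \cite[Theorem 2.4]{GA} relates $j$ to the $S$-units and the ramification indices through an exact sequence
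\begin{equation}\label{GAseq}
0\to\Ker j\to H^1(G,U_{K,S})\to\bigoplus_{v\notin S}\Z/e_v\Z\to\Coker j\to 0 .
\end{equation}
For cyclic $G$ he deduces, by means of the Herbrand quotient, that $n$ divides $[\Ker j]\prod_v d_v$ \cite[Theorem 2.7]{GA}. Here $[X]$ is the order of $X$, and $d_v$ is the local degree if $v\in S$ and $e_v$ otherwise. He asks for an abelian version, that is, for a ramified counterpart of Suzuki's theorem \cite{S1} that $n$ divides $[\Ker j]$ when $K/F$ is unramified. He also describes $H^1(G,U_K)$ when $K$ is its own genus field \cite[Theorem 4.1]{GA}. For this he needs $K/F$ to be cyclic, or $F$ to be $\Q$ or imaginary quadratic (with further restrictions). These are the cases in which Terada \cite{Te}, Furuya \cite{Fy} and Thi\'ebaud \cite{Th} proved that ambiguous ideals become principal in the genus field.

All of these results compare $B$ with the \emph{genus number} $g$, the degree over $K$ of the genus field. Suzuki's theorem says that $[B]$ divides $g$ in the unramified case, and the principal ideal theorems say that $g=1$ forces $B=0$. The closest earlier result known to us is a second theorem of Suzuki \cite{S2}: if $K$ is unramified over a cyclic subextension $K_0/F$, then $[K:K_0]$ divides the number of ambiguous classes of $K_0$ which capitulate in $K$. It gives $[B]\mid g$ for such $K$. (It also covers ambiguous classes of $K_0$ which are not strongly ambiguous, and these we do not treat.) Gruenberg and Weiss \cite{GW} reproved and refined Suzuki's first theorem. More recently, Akbary and Maarefparvar \cite{AM} proved $[B]\mid g$ for several families of abelian extensions of $\Q$, among them the imaginary biquadratic and triquadratic fields. Kataoka \cite{Ka} constructed a Galois module adapted to ramified extensions, leaving open whether it yields results of Suzuki's type. See \cite{Ja} for the older literature and \cite{SRM} for the role of $B$ as a relative P\'olya group.

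In this paper we make the comparison for all abelian extensions. Write $B\simeq\bigoplus_{i\ge1}\Z/b_i\Z$ with $b_{i+1}\mid b_i$. Let $k\geq1$ be such that, in each residue characteristic, at most $k$ primes outside $S$ have a non-cyclic inertia group. Our main result, Theorem \ref{main}, is that
\[
b_1\cdot b_{k+1}\,b_{k+2}\cdots\quad\text{divides}\quad g .
\]
Thus $g$ always annihilates $B$. Moreover $[B]$ divides $g$ if $k=1$, for instance if $K/F$ is tamely ramified or $F=\Q$. By Theorem \ref{converse}, there is no other relation between $B$, $g$ and $k$ for number fields.

Sections 2 and 3 contain the algebra, and Section 4 proves the main theorem. Section 5 gives the ramified Suzuki theorem: $n\,u\,[\Coker j]$ divides $[\Ker j]\prod_v d_v$, where $u$ measures the failure of the $S$-units of $F$ to be local norms. In Section 6 we obtain the principal ideal theorem in the genus field over every global field, which removes hypotheses (a) and (b) from \cite[Theorem 4.1]{GA}. Section 7 deals with optimality. The natural guess that $[B]$ always divides $g$ turns out to be false, already for ordinary class groups of biquadratic extensions of $\Q(\sqrt{33})$. Further, the relation $gB=0$ holds for all extensions with a given Galois group only if that group is abelian.

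\section{Settings and notations}

Let $K/F$ be a Galois extension of global fields of degree $n$ with group $G$, and let $S$ be as above. Except in Section 7, $G$ is abelian. For each prime $v$ of $F$ we choose a prime $w$ of $K$ above it, with decomposition group $G_w$ and inertia group $I_v$. For $v\notin S$ let $\mathfrak a_v$ be the product of the primes of $K$ above $v$. The $\mathfrak a_v$ generate the group of $G$-invariant, or \emph{ambiguous}, $S$-ideals, so their classes generate $B$. Our $B$ and $j$ are the $(C_{K,S})^G_{\rm trans}$ and $j'_{K/F,S}$ of \cite{GA}.

Let $H$ be the maximal unramified abelian extension of $K$ in which the primes above $S$ split completely. Put
\[
\Gamma=\Gal(H/F),\qquad A=\Gal(H/K)\simeq C_{K,S}.
\]
The \emph{genus field} $K^{\gen}$ is the compositum of $K$ with the maximal abelian extension of $F$ in $H$, and $g=[K^{\gen}:K]$. For abelian $G$ we have $[\Gamma^{\ab}]=ng$. We denote by $\overline U$ the quotient of $U_{F,S}$ by the subgroup of $S$-units which are local norms from $K$ at every prime.

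The augmentation ideal of a group $D$ is written $\Delta_D$. We put $\Lambda=\Z[G]$ and $N=\sum_{\sigma\in G}\sigma$. Invariants and coinvariants of a $G$-module $X$ are written $X^G$ and $X_G$. If $P\subset G$ is a subgroup and $x\in X^P$, then $N_{G/P}\,x=\sum_{\sigma\in G/P}\sigma x$.

For a finite abelian group $X$ of exponent $\exp X$, set
\[
\kappa(X)=[X]/\exp X .
\]
A prime $p$ divides $\kappa(X)$ exactly when the $p$-part of $X$ is not cyclic. If $Y\subset X$, then $\kappa(Y)\mid\kappa(X)$. Indeed, if $C\subset X$ is cyclic of order $\exp X$, then $\kappa(Y)$ divides $[Y:Y\cap C]$, which divides $[X:C]$.

\section{A determinant congruence}

Write $G=\langle\sigma_1\rangle\times\dots\times\langle\sigma_d\rangle$ with $\sigma_i$ of order $n_i$. To $\sigma=\prod\sigma_i^{c_i}$, where $0\le c_i<n_i$, we attach the linear form
\[
\ell(\sigma)=\sum_{i=1}^d\frac{c_i}{n_i}\,t_i\in\Q[t_1,\dots,t_d].
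\]
For $x\in\Delta_G$, let $\bar x$ be its image under the isomorphism $\Delta_G/\Delta_G^2\simeq G$ which sends $\sigma-1$ to $\sigma$.

For $s=0$, the next lemma says that a determinant killed by all nontrivial characters is a multiple of $N$. This is the device behind the classical proofs of the principal ideal theorem (see \cite{AT,Ja}). For $s>0$ we lift the matrix to a polynomial ring, in the spirit of \cite{Ei}.

\begin{lemma}\label{det}
Let $m\ge1$ and $s\ge0$, and let
\[
\Phi=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix}
\]
be a matrix over $\Lambda$ with square diagonal blocks of sizes $m$ and $s$. Assume that all entries outside $\Phi_{11}$ lie in $\Delta_G$, and that $\psi(\Phi)$ has rank at most $m-1$ for every nontrivial character $\psi\colon G\to\C^*$. Then
\[
Q=\det(\aug\Phi_{11})\cdot\det\bigl(\ell(\overline{\Phi}_{22})\bigr)\ \in\ n\,\Z[t_1,\dots,t_d],
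\]
where the augmentation map $\aug$ and the map $x\mapsto\ell(\bar x)$ are applied entrywise.
\end{lemma}

\begin{proof}
Map $\Z[X]=\Z[X_1,\dots,X_d]$ onto $\Lambda$ by $X_i\mapsto\sigma_i$, and identify $t_i$ with $X_i^{n_i}-1$. Then $\Z[X]$ is free over $\Z[t]$ on the $n$ monomials $X^c$ with $0\le c_i<n_i$. A character $\psi$ corresponds to the point $\zeta=(\psi(\sigma_i))_i\in\C^d$. At each such point, $t_1,\dots,t_d$ vanish and form a system of local coordinates. All Taylor expansions below are taken in these coordinates.

A lift of $x\in\Delta_G$ has the form $\sum c_i(X_i-1)$ plus terms of higher degree in the $X_i-1$, where $c_i\in\Z$ and $\bar x=\prod\sigma_i^{c_i}$. Since $t_i=n_i(X_i-1)+\cdots$, we can arrange that $0\le c_i<n_i$ by adding integer multiples of the $t_i$. The linear term of the lift at $\mathbf 1=(1,\dots,1)$ is then $\ell(\bar x)$. Lift the entries of $\Phi_{22}$ in this way, and the other entries arbitrarily. Let $f\in\Z[X]$ be the determinant of the lifted matrix.

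At a point $\zeta\neq\mathbf 1$ the lifted matrix has corank at least $s+1$, so $f$ vanishes there to order at least $s+1$. At $\mathbf 1$, each term in the expansion of the determinant contains $s$ vanishing factors from the last $s$ rows. A term involving an entry of $\Phi_{12}$ contains one more. The remaining terms add up to the product of the determinants of the diagonal blocks. So the expansion of $f$ at $\mathbf 1$ is $Q$ plus terms of degree greater than $s$.

Write $f=\sum_c\sum_{r\geq0}X^cQ_{c,r}$ with $Q_{c,r}\in\Z[t]$ homogeneous of degree $r$. If $Q_{c,r'}=0$ for all $c$ and all $r'<r$, then the term of degree $r$ of $f$ at $\zeta$ is $\sum_c\zeta^cQ_{c,r}$. The character table $(\zeta^c)$ is invertible, so by induction $Q_{c,r}=0$ for all $r<s$. Hence $\sum_c\zeta^cQ_{c,s}$ equals $Q$ for $\zeta=\mathbf 1$ and $0$ for the other points. Summing over $\zeta$ gives $Q=nQ_{0,s}$.
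\end{proof}

\section{Metabelian groups}

In this section $1\to A\to\Gamma\to G\to1$ is any extension of finite groups with $A$ and $G$ abelian, and $g=[\Gamma^{\ab}]/n$.

By a \emph{local pair} $(J,\phi)$ we mean a subgroup $J\subset\Gamma$ with $J\cap A=1$, together with an element $\phi\in\Gamma$ which centralizes $J$. Note that $J$ embeds in $G$. Let $f$ be the least positive integer with $\phi^f\in JA$, and let $\tau$ be the unique element of $J$ with $\tau\phi^f\in A$. The image $P$ of $\langle J,\phi\rangle$ in $G$ has order $f[J]$ and fixes $\tau\phi^f$. We set
\[
z(J,\phi)=N_{G/P}(\tau\phi^f)\in A^G .
\]

Fix local pairs $(J_i,\phi_i)$ for $1\le i\le m$. Let $Z$ be the subgroup of $A$ generated by the elements $z_i=z(J_i,\phi_i)$, and put
\[
T=\bigoplus_{i=1}^mJ_i,\qquad E=\Ker\,[\,T\to\Gamma^{\ab}\,].
\]
Let $Y_i\subset J_i$ be the $i$-th projection of $E\cap(J_1\oplus\dots\oplus J_i)$. Thus $E$ has a filtration with successive quotients $Y_1,\dots,Y_m$. We want to bound $[Z]$ in terms of $g$ and the $Y_i$. Appending pairs $(1,\phi)$ to the list can only enlarge $Z$, and the new groups $Y_i$ are trivial. We may therefore assume that $m\geq 1$ and that the $J_i$ and $\phi_i$ generate $\Gamma$.

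We use the standard passage from group extensions to module extensions (see \cite[Proposition 1]{RW}). Let $D\to G$ be a homomorphism with abelian kernel $C$ and image $P$, and put $\cM(D)=\Lambda\otimes_{\Z[D]}\Delta_D$. Tensoring $0\to\Delta_D\to\Z[D]\to\Z\to0$ with $\Lambda$ gives an exact sequence
\begin{equation}\label{transl}
0\to\Lambda\otimes_{\Z[P]}C\to\cM(D)\xrightarrow{\ \pi\ }\Lambda\Delta_P\to0,
\end{equation}
natural in $D$, in which $1\otimes c$ maps to $1\otimes(c-1)$. We have $\cM(D)_G=\Delta_D/\Delta_D^2=D^{\ab}$. For $x\in\cM(D)$, the element $\overline{\pi(x)}$ is the image in $G$ of the class of $x$ in $D^{\ab}$.

Map $J_i\times\Z$ to $\Gamma$ by $(\tau,c)\mapsto\tau\phi_i^c$, and put $\cL_i=\cM(J_i\times\Z)$. These modules are modelled on the inertial lattices used in \cite{RW}. Since the $J_i$ and $\phi_i$ generate $\Gamma$, we obtain an exact sequence
\begin{equation}\label{pres}
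0\to\cR\to\cL=\bigoplus_{i=1}^m\cL_i\to\cM(\Gamma)\to0,
\end{equation}
which defines $\cR$. We have $\cL_G=T\oplus\Z^m$, and we let $\deg\colon\cL\to\Z^m$ be the resulting surjection.

\begin{lemma}\label{lattice}
The module $\cL$ is torsion-free and $\Q\otimes\cL\simeq\Q[G]^m$. The image of $\cL^G$ in $\cM(\Gamma)$ is $Z$, and $\deg$ maps $\cL^G$ isomorphically onto $\bigoplus_i(n/[J_i])\Z$.
\end{lemma}

\begin{proof}
Let $f$, $\tau$ and $P$ belong to the $i$-th pair. The kernel of $J_i\times\Z\to G$ is infinite cyclic, generated by $(\tau,f)$. So \eqref{transl} reads
\[
0\to\Z[G/P]\to\cL_i\to\Lambda\Delta_P\to0 .
\]
This proves the first assertion. As $\Delta_G^G=0$, the group $\cL_i^G=\Z[G/P]^G$ is generated by the sum of all cosets. This sum maps to $z_i\in A\subset\cM(\Gamma)$, and its degree is $[G:P]f=n/[J_i]$.
\end{proof}

In particular, $\cL^G/\cR^G\simeq Z$, so $\cR^G$ has rank $m$. Put $h=[\cR^G:N\cR]$.

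\begin{lemma}\label{index}
We have $h\,[Z]=ng\,[E]$.
\end{lemma}

\begin{proof}
The image of $\cR$ in $\cL_G=T\oplus\Z^m$ is the kernel of the surjection $\cL_G\to\Gamma^{\ab}$. It meets $T$ in $E$, so $ng=[T:E]\,[\Z^m:\deg\cR]$. Next, $\deg(N\cR)=n\deg\cR$, so Lemma \ref{lattice} gives
\[
[\cL^G:N\cR]=[T]\,[\Z^m:\deg\cR]=ng\,[E].
\]
The left-hand side is $[\cL^G:\cR^G]\,h=[Z]\,h$.
\end{proof}

\begin{lemma}\label{div}
The integer $n\prod_{i=1}^m\exp Y_i$ divides $h$.
\end{lemma}

\begin{proof}
Choose $\rho_1,\dots,\rho_m\in\cR$ such that the $N\rho_i$ form a basis of $N\cR$. The subgroup $\cR^G$ is a direct summand of the free abelian group $\cR$. So there are additive maps $\mu_1,\dots,\mu_m\colon\cR\to\Z$ whose restrictions form a basis of $\operatorname{Hom}(\cR^G,\Z)$. The maps
\[
\lambda_l\colon\cR\to\Lambda,\qquad\lambda_l(x)=\sum_{\sigma\in G}\mu_l(\sigma^{-1}x)\,\sigma,
\]
are $\Lambda$-linear, and $\aug\lambda_l(x)=\mu_l(Nx)$. Therefore
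\begin{equation}\label{deth}
\det\bigl(\aug\lambda_l(\rho_i)\bigr)=\pm h .
\end{equation}

Fix a prime number $p$, and let $\Sigma$ be the set of indices $i$ with $p\mid[Y_i]$. For $i\in\Sigma$, choose $\tau^{(i)}=(\tau^{(i)}_l)_l\in E$ such that $\tau^{(i)}_l=1$ for $l>i$ and $\tau^{(i)}_i$ has order $\exp Y_i$. Choose $\rho_i'\in\cR$ with image $\tau^{(i)}$ in $\cL_G$. Then $\deg\rho'_i=0$, whence $N\rho_i'=0$ by Lemma \ref{lattice}. It follows that $\lambda_l(\rho_i')\in\Delta_G$ for all $l$. For $l\in\Sigma$, let $\pi_l$ be the composite $\cR\to\cL_l\xrightarrow{\pi}\Delta_G$. Then $\overline{\pi_l(\rho'_i)}$ is the image of $\tau_l^{(i)}$ in $G$.

Let $\Phi$ be the matrix of values of the maps $\lambda_1,\dots,\lambda_m,\ \pi_l\ (l\in\Sigma)$ on the elements $\rho_1,\dots,\rho_m,\ \rho'_i\ (i\in\Sigma)$. By \eqref{transl}, $\Q\otimes\cM(\Gamma)\simeq\Q\otimes\Delta_G$. So \eqref{pres} shows that $\C\otimes_{\Lambda,\psi}\cR$ has dimension $m-1$ for every nontrivial character $\psi$. The entries of $\psi(\Phi)$ are the values of linear forms on vectors of this space, so $\psi(\Phi)$ has rank at most $m-1$. Thus Lemma \ref{det} applies. The matrix $\ell(\overline\Phi_{22})$ is triangular because $\ell(1)=0$. Identifying $J_i$ with its image in $G$ and using \eqref{deth}, we find
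\[
h\prod_{i\in\Sigma}\ell\bigl(\tau^{(i)}_i\bigr)\in n\,\Z[t_1,\dots,t_d].
\]
Extend $\ord_p$ to polynomials by taking the minimum over the coefficients. By Gauss's lemma it is additive on products. If $\sigma\in G$ has order $e$ and $p\mid e$, then $\ord_p\ell(\sigma)=-\ord_pe$. Hence
\[
\ord_ph-\sum_{i\in\Sigma}\ord_p(\exp Y_i)\ \ge\ \ord_pn .
\]
Since $p$ was arbitrary, the lemma follows.
\end{proof}

As $[E]=\prod[Y_i]$, the last two lemmas combine to give the following.

\begin{theorem}\label{group}
For any local pairs $(J_1,\phi_1),\dots,(J_m,\phi_m)$ in $\Gamma$, the order of the group generated by the $z(J_i,\phi_i)$ divides $g\prod_{i=1}^m\kappa(Y_i)$. \qed
\end{theorem}

\section{The strongly ambiguous classes}

We return to the groups $\Gamma$ and $A$ of Section 1. For $v\notin S$, choose a prime of $H$ above $w$. Let $J_v\subset\Gamma$ be its inertia group and $\phi_v\in\Gamma$ a Frobenius element.

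\begin{lemma}\label{artin}
The pair $(J_v,\phi_v)$ is a local pair, $J_v$ maps isomorphically onto $I_v$, and $z(J_v,\phi_v)$ is the Artin symbol of $\mathfrak a_v$ in $H/K$.
\end{lemma}

\begin{proof}
Since $H/K$ is unramified, $J_v\cap A=1$. For the same reason, the completion of $H$ is the compositum of $K_w$ with an unramified extension of $F_v$. It is therefore abelian over $F_v$, and $\phi_v$ centralizes $J_v$. In the definition of $z(J_v,\phi_v)$ we now have $P=G_w$, and $f$ is the residue degree of $w$ over $v$. So $\tau\phi_v^f\in A$ is the Frobenius element of $w$. Finally, $\mathfrak a_v=\prod_{\sigma\in G/G_w}\sigma w$, and the Artin map is $G$-equivariant.
\end{proof}

The first assertion below is the $S$-version of Furuta's genus formula \cite{Ft}.

\begin{lemma}\label{genus}
We have $ng\,[\overline U]=[C_{F,S}]\prod_vd_v$. The kernel of $\bigoplus_{v\notin S}J_v\to\Gamma^{\ab}$ is isomorphic to a subgroup of $\overline U$.
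\end{lemma}

\begin{proof}
Let $\J_F$ be the id\`ele group, let $\J_{F,S}=\prod_{v\in S}F_v^*\times\prod_{v\notin S}U_v$, and define $\J_{K,S}$ likewise. By class field theory, $\Gamma^{\ab}\simeq\J_F/F^*N_{K/F}\J_{K,S}$. This gives an exact sequence
\[
1\to\overline U\to\bigoplus_{v\in S}F_v^*/N_{K_w/F_v}K_w^*\oplus\bigoplus_{v\notin S}U_v/N_{K_w/F_v}U_w\to\Gamma^{\ab}\to C_{F,S}\to1 .
\]
The summand at $v$ has order $d_v$, which proves the formula. For $v\notin S$ it maps onto the inertia group of $v$ in $\Gamma^{\ab}$. That group is the isomorphic image of $J_v$ and also has order $e_v$. This proves the second assertion.
\end{proof}

\begin{theorem}\label{fine}
Let $v_1,\dots,v_r$ be distinct primes outside $S$, where $r\geq0$. Let $B'\subset B$ be generated by the image of $j$ and the classes of $\mathfrak a_{v_1},\dots,\mathfrak a_{v_r}$. Then $[B']$ divides both
\[
g\prod_{i=2}^r\kappa\bigl(I_{v_i}\cap(I_{v_1}\cdots I_{v_{i-1}})\bigr)\qquad\text{and}\qquad g\,\kappa(\overline U).
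\]
If the list contains all ramified primes outside $S$, then $B'=B$.
\end{theorem}

\begin{proof}
For unramified $v$, the ideal $\mathfrak a_v$ is the extension of $v$. This gives the last assertion. Append to the list finitely many further unramified primes whose classes generate $C_{F,S}$, and apply Theorem \ref{group} to the corresponding local pairs. By Lemma \ref{artin}, $Z\simeq B'$. The group $Y_i$ is trivial for $i=1$ and for $i>r$. For the other indices it embeds in $I_{v_i}\cap(I_{v_1}\cdots I_{v_{i-1}})$. This proves the first bound. For the second, $\exp E$ divides $\prod\exp Y_i$, so $\prod\kappa(Y_i)$ divides $\kappa(E)$. By Lemma \ref{genus}, $\kappa(E)$ divides $\kappa(\overline U)$.
\end{proof}

Let $k(K/F,S)$ be the least \emph{positive} integer $k$ such that, for every prime number $p$, at most $k$ primes $v\notin S$ of residue characteristic $p$ have non-cyclic inertia group. We can now prove the main theorem.

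\begin{theorem}\label{main}
Let $K/F$ be a finite abelian extension of global fields, and let $k=k(K/F,S)$. Write the group of strongly ambiguous $S$-classes as $B\simeq\bigoplus_{i\ge1}\Z/b_i\Z$, with $b_{i+1}\mid b_i$ and $b_i=1$ for large $i$. Then
\[
b_1\prod_{i>k}b_i\quad\text{divides}\quad g .
\]
In particular, $gB=0$ and $[B]$ divides $g^k$.
\end{theorem}

\begin{proof}
Fix a prime number $p$, and replace $B$, its subgroups, the $b_i$ and $g$ by their $p$-parts. Let $V$ be the set of $v\notin S$ for which the $p$-part of $I_v$ is not cyclic. Tame inertia groups are cyclic, so every $v\in V$ has residue characteristic $p$. Hence $\#V\le k$.

If $V$ is empty, Theorem \ref{fine} gives $[B]\mid g$, which suffices. Otherwise, for $v\in V$, let $B_v$ be the group $B'$ belonging to the list which starts with $v$ and continues with all ramified primes outside $S\cup V$. The first bound of Theorem \ref{fine} gives $[B_v]\mid g$.

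The groups $B_v$ generate the abelian $p$-group $B$. So one of them, say $B_v$, contains a cyclic subgroup $C$ of order $b_1$. Such a subgroup is a direct summand of $B$, and $B/C\simeq\bigoplus_{i\geq2}\Z/b_i\Z$. The quotient $B/B_v$ of $B/C$ is generated by at most $k-1$ elements, one for each prime of $V\setminus\{v\}$. Its order therefore divides $b_2\cdots b_k$. Hence $b_1\prod_{i>k}b_i$ divides $[B_v]$, and so divides $g$.

The final assertions follow because every $b_i$ divides $b_1$.
\end{proof}

\begin{corollary}\label{order}
The number of strongly ambiguous $S$-classes divides $g$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k(K/F,S)=1$, for example if $K/F$ is tamely ramified outside $S$ or $F=\Q$;
\item[(b)] $\overline U$ is cyclic, for example if $\#S=1$. \qed
\end{enumerate}
\end{corollary}

In particular, the order of the P\'olya group of every abelian number field divides its genus number (compare \cite[\S2]{AM}).

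\section{The capitulation kernel}

Set $u=[\overline U]$ if $k(K/F,S)=1$, and $u=\exp\overline U$ otherwise.

\begin{theorem}\label{suzuki}
For every finite abelian extension $K/F$ of global fields, of degree $n$,
\begin{align*}
n\,u\,[\Coker j]\quad&\text{divides}\quad[\Ker j]\prod_vd_v,\\
n\,u\quad&\text{divides}\quad[H^1(G,U_{K,S})]\prod_{v\in S}[K_w:F_v].
\end{align*}
\end{theorem}

\begin{proof}
We have $[B]\,[\Ker j]=[C_{F,S}]\,[\Coker j]$. Together with Lemma \ref{genus} and \eqref{GAseq}, this yields
\[
\frac{g\,[\overline U]}{u\,[B]}
=\frac{[\Ker j]\prod_vd_v}{n\,u\,[\Coker j]}
=\frac{[H^1(G,U_{K,S})]\prod_{v\in S}d_v}{n\,u}.
\]
The left-hand side is an integer by Theorem \ref{main} if $k(K/F,S)=1$, and by the second bound of Theorem \ref{fine} otherwise.
\end{proof}

\begin{remark}
If all $d_v$ equal $1$, this is Suzuki's theorem \cite{S1}. If the factors $u$ and $[\Coker j]$ are discarded, it says that $n/(n,\prod d_v)$ divides $[\Ker j]$, which is \cite[Theorem 2.7]{GA} for abelian extensions. That weaker statement can also be obtained by applying Suzuki's group-theoretic theorem to the largest unramified subextension in which $S$ splits completely. The content of Theorem \ref{suzuki} thus lies in the two extra factors. For example, suppose that $S$ splits completely and that a single prime ramifies, and does so totally. Then there is no nontrivial unramified subextension, but the theorem shows that $[\Coker j]$ divides $[\Ker j]$.
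\end{remark}

\section{Genus fields}

\begin{theorem}\label{pit}
Let $K/F$ be any finite abelian extension of global fields. Then every ambiguous $S$-ideal of $K$ becomes principal in $K^{\gen}$. More generally, if $K\subset K'\subset K^{\gen}$, then the image of $B$ in $C_{K',S}$ is annihilated by $[K^{\gen}:K']$. If $k(K/F,S)=1$, the order of this image divides $[K^{\gen}:K']$.
\end{theorem}

\begin{proof}
The field $K^{\gen}$ is the largest abelian extension of $F$ which is unramified over $K$ and in which the primes of $K$ above $S$ split completely. Hence it is also the genus field of $K'/F$. The inertia groups of $K'/F$ are isomorphic to those of $K/F$, and ambiguous ideals of $K$ extend to ambiguous ideals of $K'$. Now apply Theorem \ref{main} to $K'/F$.
\end{proof}

\begin{corollary}
If the abelian extension $K/F$ is its own genus field, then there are an exact sequence and an isomorphism
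\[
0\to C_{F,S}\to H^1(G,U_{K,S})\to\bigoplus_{v\notin S}\Z/e_v\Z\to0,
\qquad C_{K,S}^G\simeq H^1(G,K^*/U_{K,S}).
\]
\end{corollary}

\begin{proof}
Here $B=0$. Use \eqref{GAseq} and the isomorphism $C_{K,S}^G/B\simeq H^1(G,K^*/U_{K,S})$ of \cite[(6)]{GA}.
\end{proof}

The next statement is familiar for cyclotomic fields, where the elements $1-\zeta$ provide generators at the ramified primes.

\begin{corollary}
Let $K$ be a ray class field of an arbitrary number field $F$. For every prime ideal $\mathfrak p$ of $F$, the product of the prime ideals of $K$ above $\mathfrak p$ is principal.
\end{corollary}

\begin{proof}
Let $S$ be the set of archimedean primes. Since $K^{\gen}/K$ is unramified at all primes, finite and infinite, the abelian extensions $K^{\gen}$ and $K$ of $F$ have the same conductor. So $K^{\gen}=K$, and Theorem \ref{pit} applies.
\end{proof}

\section{Optimality}

In this section all global fields are number fields, and $G$ may be non-abelian. We use two standard facts.

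(i) Suppose that \'etale algebras of a common degree $m$ are prescribed at finitely many primes of a number field. Then they are the completions of some field extension of degree $m$. This follows from weak approximation and Krasner's lemma. By prescribing every unramified splitting type at auxiliary primes, one can also make the Galois closure have the symmetric group $\mathfrak S_m$ as its group.

(ii) Every finite $p$-group $P$ is the group of a totally ramified Galois extension of some $p$-adic field. Indeed, the maximal pro-$p$ Galois groups of $p$-adic fields have free pro-$p$ quotients of arbitrarily large rank, as their presentations show \cite[II, \S5.6]{Se}. So $P\times P$ is a Galois group over such a field. Of the two resulting linearly disjoint $P$-extensions, at most one contains the unramified extension of degree $p$, so at least one is totally ramified.

\begin{proposition}\label{real}
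Let $G$ be a finite group and $A$ a finite $G$-module. For $1\le i\le r$, let $p_i$ be a prime number, $P_i$ a $p_i$-subgroup of $G$, and $a_i\in A^{P_i}$. Then there are a Galois extension $K/F$ with group $G$, a set $S$, and distinct primes $v_i\notin S$ above $p_i$ with the following properties. The extension is unramified outside $v_1,\dots,v_r$, the group $P_i$ is an inertia group at $v_i$, and
\[
g=[A_G],\qquad B\simeq NA+\sum_{i=1}^r\Z\,N_{G/P_i}\,a_i .
\]
\end{proposition}

\begin{proof}
Let $\Gamma=A\rtimes G$ and $m=[\Gamma]$, and embed $\Gamma$ in $\mathfrak S_m$ by the regular representation. Write $m=q_im_i$, with $q_i$ a power of $p_i$ and $m_i$ prime to $p_i$.

By (ii), some $p_i$-adic field $\Omega_i$ has a totally ramified extension with group $P_i\times\Z/q_i\Z$. Let $\Omega_i'$ and $\Omega_i''$ be the subextensions with groups $P_i$ and $\Z/q_i\Z$. Let $\Theta_i$ be obtained from $\Omega_i''$ by adjoining an $m_i$-th root of a uniformizer. Then $[\Theta_i:\Omega_i]=m$, the extension $\Theta_i\Omega_i'/\Omega_i$ is totally ramified, and $\Gal(\Theta_i\Omega'_i/\Theta_i)=P_i$. Define
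\[
\theta_i\colon\Gal(\overline\Omega_i/\Omega_i)\to P_i\times\langle a_i\rangle\subset\Gamma
\]
by means of $\Omega_i'$ on the first factor, and the unramified homomorphism sending Frobenius to $a_i$ on the second.

By (i), there is a number field $F_0$ with distinct primes $u_i$ whose completions are the $\Omega_i$. By (i) again, there is an $\mathfrak S_m$-extension $L_1/F_0$ whose local homomorphism at a suitable prime above $u_i$ is $\theta_i$. Put $F_1=L_1^\Gamma$. The image of $\theta_i$ lies in $\Gamma$, so the corresponding prime $u_i'$ of $F_1$ has completion $\Omega_i$. Using (i) a third time, choose $F/F_1$ of degree $m$ such that
\begin{itemize}
\item there is a single prime $v_i$ of $F$ above $u_i'$, with completion $\Theta_i$;
\item $F\otimes_{F_1}F_{1,x}\simeq L_1\otimes_{F_1}F_{1,x}$ at every other prime $x$ of $F_1$ which is archimedean or ramified in $L_1$;
\item $F/F_1$ is totally ramified at some prime which is unramified in $L_1$.
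\end{itemize}
By the third condition, $L=L_1F$ has group $\Gamma$ over $F$. By the second, $L/F$ is unramified outside the $v_i$, also at infinity. Put $K=L^A$. By the first condition, $P_i$ is an inertia group of $L/F$ at $v_i$, so $L/K$ is unramified. The corresponding prime $w_i$ of $K$ has completion $\Theta_i\Omega_i'$. Thus its decomposition group in $G$ is $P_i$, and its Frobenius element in $A$ is $a_i$.

Let $H_0\supset L$ be the Hilbert class field of $K$. For each conjugacy class of $\Gal(H_0/F)$ contained in $\Gal(H_0/L)$, choose a prime of $F$, different from the $v_i$, with that Frobenius class. Let $S$ consist of these primes and the archimedean ones. Then $H=L$. Since $\Gamma^{\ab}=A_G\times G^{\ab}$, we get $g=[A_G]$. The Artin symbol of $\mathfrak a_{v_i}$ is $N_{G/P_i}a_i$. For any other $v\notin S$, the Artin symbol of $\mathfrak a_v$ is the transfer to $A$ of a Frobenius element of $v$. By Chebotarev's theorem these symbols fill out the image of the transfer. That image is $NA$, because the transfer is $N$ on $A$ and is trivial on the complement $G$.
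\end{proof}

We can now prove the converse of the main theorem.

\begin{theorem}\label{converse}
Let $g$ and $k$ be positive integers, and let $X=\bigoplus_{i\geq1}\Z/b_i\Z$ be a finite abelian group, with $b_{i+1}\mid b_i$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are an abelian extension $K/F$ of number fields and a set $S$ with genus number $g$, with $k(K/F,S)\le k$, and with $B\simeq X$.
\item[(b)] $b_1\prod_{i>k}b_i$ divides $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b). Assume (b). Write $X=X_1\oplus X_2$, where $X_1$ is the sum of the first $k$ summands, so that $g=b_1[X_2]\,c$ for some integer $c$. Put $G=X_1\times\Z/g\Z$ and
\[
A=A_1\oplus(\Z[G]\otimes X_2)\oplus\Z/c\Z,\qquad A_1=\Z/b_1\Z\oplus X_1 .
\]
Here $G$ acts trivially on $X_2$ and $\Z/c\Z$, and $(x,x')\in G$ acts on $A_1$ by $(b,y)\mapsto(b,y+bx)$. Then $[A_G]=b_1[X_2]\,c=g$, and the subgroup $X_1$ of $A_1$ is fixed by $G$. The factor $\Z/g\Z$ of $G$ acts trivially on $A_1\oplus\Z/c\Z$, which is killed by $g$. Hence $NA=N\otimes X_2\simeq X_2$.

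Apply Proposition \ref{real} with $k$ triples $(p,P,a)$ for each prime $p\mid b_1$. In these, $P$ is the Sylow $p$-subgroup of $G$, and the $k$ elements $a$ generate the $p$-part of $X_1\subset A_1$. The elements $N_{G/P}\,a=[G:P]\,a$ together generate $X_1$. So $B\simeq X_1\oplus X_2$.
\end{proof}

Next we fix the Galois group and the inertia groups.

\begin{proposition}\label{fixed}
Let $G$ be abelian, let $2\le r\le p$, and let $P_1,\dots,P_r$ be $p$-subgroups of $G$ with non-cyclic intersection. Then there are an extension with group $G$ and a set $S$ such that exactly $r$ primes ramify, their inertia groups are $P_1,\dots,P_r$, none of them lies in $S$, and
\[
g=p,\qquad B\simeq(\Z/p\Z)^r .
\]
\end{proposition}

\begin{proof}
Let $V\simeq(\Z/p\Z)^2$ lie in all the $P_i$, and let $\mathfrak m$ be the maximal ideal of $\mathbb F_p[V]$. Put
\[
A_0=\mathbb F_p[V]/\mathfrak m^r\simeq\mathbb F_p[x,y]/(x,y)^r,\qquad A=\Z[G]\otimes_{\Z[V]}A_0 .
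\]
Then $A_G\simeq\Z/p\Z$. The norm element of $V$ lies in $\mathfrak m^{2p-2}\subset\mathfrak m^r$, so $NA=0$. The $r$ monomials $c_1,\dots,c_r$ of degree $r-1$ are fixed by $V$. Take $a_i=N_{P_i/V}(1\otimes c_i)$ in Proposition \ref{real}. The elements $N_{G/P_i}a_i=N_{G/V}(1\otimes c_i)$ are linearly independent over $\mathbb F_p$.
\end{proof}

\begin{remark}
When $P_i=V$ for all $i$, the first bound of Theorem \ref{fine} is attained. When $r=2$, the proposition and Theorem \ref{fine} give an exact criterion. The divisibility $[B]\mid g$ holds for all $G$-extensions with just two ramified primes, having given $p$-subgroups $P_1$ and $P_2$ as inertia groups, if and only if $P_1\cap P_2$ is cyclic. We do not determine the best bound for every fixed configuration of three or more inertia groups.
\end{remark}

\begin{theorem}
Let $G$ be a finite group. The relation $gB=0$ holds for all Galois extensions of number fields with group $G$, and all $S$, if and only if $G$ is abelian.
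\end{theorem}

\begin{proof}
One direction is Theorem \ref{main}. Suppose that $p$ divides the order of the commutator subgroup of $G$. Let $P$ be a Sylow $p$-subgroup, let $q=[P]$, and put $A=\Delta_G/q\Delta_G$. The class $a$ of $N-n=\sum_\sigma(\sigma-1)$ has order $q$. It is fixed by $G$, because $(\sigma-1)(N-n)=-n(\sigma-1)$. So $N_{G/P}\,a=[G:P]\,a$ also has order $q$. On the other hand, $A_G$ is the $p$-part of $G^{\ab}$, whose order is less than $q$. Now apply Proposition \ref{real}.
\end{proof}

The preceding constructions allow both $F$ and $S$ to be large. We close by showing that neither freedom is needed to violate $[B]\mid g$.

\begin{example}
Let $F=\Q(\sqrt{33})$, and let $S$ consist of the two real primes. We construct infinitely many biquadratic extensions $K/F$ with $g=2$ and $B\simeq(\Z/2\Z)^2$.

The field $F$ has class number $1$ and fundamental unit $\eta=23+4\sqrt{33}$, and $3\eta=(6+\sqrt{33})^2$. The prime $2$ splits into $v_1$ and $v_2$. The field $K_1=F(\sqrt2,\sqrt3)=F(\sqrt2,\sqrt\eta)$ is unramified over $F$ outside $2$. It is totally ramified at $v_1$ and $v_2$, with completion $\Omega=\Q_2(\sqrt2,\sqrt3)$ at both.

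Every ray class contains infinitely many primes of degree one. So there are infinitely many odd primes $(\Pi)$ of $K_1$, of degree one, such that $\Pi$ is totally positive and
\[
\Pi\in(4+\sqrt3)\,\Omega^{*2}\ \text{ at }v_1,\qquad\Pi\in(3+\sqrt2)\,\Omega^{*2}\ \text{ at }v_2 .
\]
Let $\beta$, $\gamma$ and $\varpi$ be the norms of $\Pi$ to $F(\sqrt2)$, $F(\sqrt3)$ and $F$. Then $\varpi$ is a totally positive prime element of $F$, and it is a square at $v_1$ and $v_2$. Modulo $\Omega^{*2}$, the pair $(\beta,\gamma)$ equals $(13,1)$ at $v_1$ and $(1,7)$ at $v_2$. Since $13\equiv3\cdot7\equiv5\pmod 8$, both $\Omega(\sqrt{13})$ and $\Omega(\sqrt7)$ are the unramified quadratic extension of $\Omega$.

Put $K=F(\sqrt3,\sqrt{2\varpi})$. This field is totally real. It is ramified over $F$ exactly at $v_1$, $v_2$ and $(\varpi)$, with indices $4$, $4$ and $2$. Its completion at $v_1$ and at $v_2$ is $\Omega$. The units of $\Q_2$ which are norms from $\Omega$ form a subgroup of index $4$ containing the squares, so they are exactly the squares. As $-1$ and $\eta$ generate $\Z_2^*/\Z_2^{*2}$, we get $\overline U=U_F/U_F^2$, of order $4$. Lemma \ref{genus} gives $g=32/(4\cdot4)=2$.

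Now let $K'=K(\sqrt2)=K_1(\sqrt\varpi)$ and $L=K'(\sqrt\beta,\sqrt\gamma)$, both totally real. The extension $K'/K$ is unramified, and the primes $\mathfrak a_{v_1}$ and $\mathfrak a_{v_2}$ split in it. The primes dividing $\beta\gamma$ lie above $\varpi$ and ramify in $K'/K_1$, so $\beta$ and $\gamma$ have even valuations everywhere in $K'$. Together with the $2$-adic computation, this shows that $L/K$ is unramified. The nontrivial automorphism of $K'/K$ fixes $\gamma$ and sends $\beta$ to $\varpi/\beta\in\beta K'^{*2}$. Hence $L/K$ is Galois and $\Gal(L/K')$ is central of index $2$, so $L/K$ is abelian.

The Artin symbols of $\mathfrak a_{v_1}$ and $\mathfrak a_{v_2}$ lie in $\Gal(L/K')$. The first moves $\sqrt\beta$ and fixes $\sqrt\gamma$, and the second does the opposite. Thus $4$ divides $[B]$. Since $k(K/F,S)=2$, Theorem \ref{main} now gives $B\simeq(\Z/2\Z)^2$.
\end{example}

\end{document}
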